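\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\J}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

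\title[Pairs of equations involving $j,j',j''$]{Pairs of equations involving the modular $j$-function and its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Existential closedness, $j$-function, quasimodular forms, superharmonic functions}
\subjclass[2020]{11F03, 11U09, 32H30}

\begin{abstract}
We prove the Existential Closedness with Derivatives conjecture for varieties of codimension at most two, and in particular for $n=2$. Thus two polynomial equations in $z_1,\dots,z_n$ and the values of $j,j',j''$ at these points have a Zariski dense set of solutions in $(\C\setminus\R)^n$ whenever the variety they define is broad and free.

In the main case we degenerate the system to a homogeneous one and solve that using superharmonic functions on $\SL_2(\Z)\backslash\SL_2(\R)$. The exceptions come from the cusp and from Hecke correspondences, and there we find solutions near the cusp.
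\end{abstract}

\maketitle

\section{Introduction}

Zilber's work on complex exponentiation \cite{Zil} suggests that a system of polynomial equations in a classical transcendental function is solvable unless it is overdetermined or conflicts with a functional equation. Aslanyan and Kirby \cite{AK} made this precise for the modular $j$-function in two conjectures, one for $j$ alone and one for $j$ with its derivatives. The first has been proved by Aslanyan \cite{Asl}. This paper is about the second.

Let $\h_+$ be the upper half-plane. Extend $j$ to $\h_\pm=\C\setminus\R$ by $j(z)=\overline{j(\bar z)}=j(-z)$, and write $\J=(j,j',j'')$. Give $\C^{4n}$ the coordinates $(z_i,y_i,y_i',y_i'')_{i\le n}$. An irreducible variety $V\subseteq\C^{4n}$ is \emph{broad} if its projection to any $k$ of the $n$ blocks has dimension at least $3k$. It is \emph{free} if no coordinate is constant on it and, for $i\ne k$, it satisfies no relation $z_i=gz_k$ with $g\in\GL_2(\Q)$ and no modular relation $\Phi_N(y_i,y_k)=0$. A \emph{solution} of $V$ is a point $(z_i,\J(z_i))_{i\le n}\in V$ with all $z_i\in\h_\pm$.

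\begin{conjecture}[Existential Closedness with Derivatives]\label{conj}
Every broad and free variety in $\C^{4n}$ has a solution.
\end{conjecture}

This was first stated for the upper half-plane. Both half-planes are needed, already for two equations without derivatives \cite[\S1.3]{Asl}.

The conjecture holds in differentially closed fields \cite{AEK}, and after blurring the graph by a dense subgroup of $\GL_2(\C)$ \cite{AK}. For the graph itself, Aslanyan, Eterovi\'c and Mantova \cite{AEM} proved the case $n=1$, with Zariski density. The theorem of \cite{Asl}, which extends results of Eterovi\'c--Herrero \cite{EH} and Gallinaro \cite{Gal}, covers the systems in which no derivative occurs. We know of no published general result on simultaneous equations with derivatives. We settle the case of two equations, in any number of unknowns.

\begin{theorem}\label{main}
Let $V\subseteq\C^{4n}$ be a broad and free variety of codimension at most two. Then the solutions of $V$ are Zariski dense in $V$. In particular, Conjecture~\ref{conj} holds for $n=2$.
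\end{theorem}

For the exponential function, the case $n=2$ is due to Mantova and Masser \cite{MM}. We do not prove Conjecture~\ref{conj} in codimension three or more.

\begin{example}
The solutions of the system
\[ j'(z_1)+j''(z_2)=z_1z_2,\qquad j''(z_1)-j'(z_2)^2=j(z_1)j(z_2) \]
are Zariski dense in the corresponding six-dimensional variety.
\end{example}

As in \cite{EH,AEM,Asl}, we move the variables towards the real line by modular transformations, solve a limiting system, and return to the original system by Rouch\'e's principle. For two equations with derivatives, the size of $\J(z_1)$ is usually tied to that of $\J(z_2)$, so the variables must go to the boundary together. This creates two difficulties.

First, the rescaled pieces of the graph converge to curves, which we call real leaves, that fill only a set of real codimension two in $\C^3$. No dimension count shows that a limiting variety meets them. We show that otherwise a certain integral would be a positive superharmonic function growing faster than such functions can. The use of Haar measure here is in the spirit of Garnett's harmonic measures \cite{Gar}. In one variable, the same real locus appears in the study of zeros of quasimodular forms \cite{vIR}.

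Second, the limit of a free variety need not be free. It may be a \emph{diagonal}, such as the variety on which both $j$ and $E_2E_4/E_6$ agree at $z_1$ and $z_2$. Leaves meet a diagonal along curves, so Rouch\'e's principle gives nothing. We show that a free variety which degenerates only to diagonals must move away from them deep in the cusp, and we solve it there. This step is modelled on the rigidity theorem for holomorphic families of Riemann surfaces \cite{IS}.

\subsection{Structure of the paper}
\begin{description}
\item[\S\ref{prelim}] We pass to Eisenstein series and collect known results.
\item[\S\ref{limits}] We define limits of a variety and show how they give solutions.
\item[\S\ref{real}] We prove that homogeneous varieties meet the real leaves.
\item[\S\ref{cusp}] We produce solutions near the cusp.
\item[\S\ref{diag}] We treat diagonals, and so finish the main case of $n=2$.
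\item[\S\ref{curves}, \S\ref{cyl}] We deal with the two remaining cases of $n=2$.
\item[\S\ref{final}] We prove Theorem~\ref{main}.
\end{description}

\section{Preliminaries}\label{prelim}

Write $\Gamma=\SL_2(\Z)$. Let $\A=\C^3$ have coordinates $\e=(P,Q,R)$ of weights $1,2,3$, so that $\rho\cdot\e=(\rho P,\rho^2Q,\rho^3R)$. Degrees, homogeneity and top forms refer to these weights. The \emph{direction} of $\e\ne0$ is its image in $S=\mathbb P(1,2,3)$. Put $\Delta=Q^3-R^2$.

Let $\E=(E_2,E_4,E_6)$ on $\h_+$, and set $\E(-z)=(-1)\cdot\E(z)$. Ramanujan's identities
\[ j=\frac{1728E_4^3}{E_4^3-E_6^2},\quad \frac{j'}{j}=-2\pi i\frac{E_6}{E_4},\quad \frac{j''}{j'}=2\pi i\Big(\frac{E_2}{6}-\frac{2E_6}{3E_4}-\frac{E_4^2}{2E_6}\Big) \]
identify $\{QR\Delta\neq0\}$ with $\{y(y-1728)y'\ne0\}$. We therefore work in $(\C\times\A)^n$, with $\E$ in place of $\J$. From now on \emph{free} means only that the functions $z_i$ and $j_i=1728Q_i^3/\Delta_i$ are defined and non-constant, and satisfy none of the relations listed in the introduction.

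For $\tau\in\h_+$ and $v=(c,d)\in\C^2$ put $t=c\tau+d$, $\kappa=6/\pi i$ and
\[ \Psi(\tau,v)=\big(t^2E_2(\tau)+\kappa ct,\ t^4E_4(\tau),\ t^6E_6(\tau)\big). \]
If $\gamma\in\Gamma$ has bottom row $v$, then $\E(\gamma\tau)=\Psi(\tau,v)$. Also $\Psi(\tau,\rho v)=\rho^2\cdot\Psi(\tau,v)$. On $\{t\ne0\}$ the map $\Psi$ is a covering of $\{\Delta\ne0\}$, with deck transformations $(\tau,v)\mapsto(\gamma\tau,v\gamma^{-1})$. A \emph{leaf} is a curve $\Psi(\,\cdot\,,v)$ with $v\neq0$. It is \emph{real} if $v\in\R^2\cup i\R^2$.

The direction of $\Psi(\tau,v)$ depends only on $\tau$ and $w=-d/c\ne\tau$, on both of which $\Gamma$ acts by M\"obius transformations. These are local coordinates on $S$, except at two singular points where $w=\bar\tau$. Let $L\subseteq S$ be the set where $w\in\R\cup\{\infty\}$.

Near the cusp we use the birational coordinates
\[ \lambda=R/Q,\qquad \mu=PQ/R-1,\qquad \eta=1/j. \]
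The first two are birational coordinates on $\{\Delta=0\}$. At $\Psi(\tau,v)$, with $q=e^{2\pi i\tau}$,
\begin{equation}\label{cuspcoord}
\begin{gathered}
\lambda=t^2(1+O(q)),\qquad \eta=q(1+O(q)),\\
\mu=\frac{\kappa}{\tau-w}(1+O(q))+O(q).
\end{gathered}
\end{equation}
It follows that the closure of $L$ is $L\cup\{\mathfrak c\}$, where $\mathfrak c=(1:1:1)$.

For a locally injective holomorphic $\phi$ with values in $\h_+$, put
\[ \E[\phi]=\phi'\cdot\E(\phi)+(\kappa\phi''/2\phi',0,0). \]
Then $\E[\gamma\phi]=\E[\phi]$ for $\gamma\in\Gamma$, and $\E[g](z)=\Psi(gz,(0,1)g^{-1})$ for $g\in\SL_2(\C)$. For $h\in\GL_2^+(\Q)$, the entries of $\E[h]-(E_2,0,0)$ are holomorphic modular forms on a congruence subgroup.

\begin{fact}[Ax--Schanuel, \cite{PT}]\label{AS}
Let $\tau_1,\dots,\tau_k$ be non-constant holomorphic maps from a ball to $\h_\pm$, no two related by $\GL_2(\Q)$, whose Jacobian has rank $r$. Then the $\tau_i$ and $\E(\tau_i)$ generate a field of transcendence degree at least $3k+r$ over $\C$.
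\end{fact}

The case $k=1$ is Mahler's theorem \cite{Mah}. It shows that every leaf is Zariski dense in $\A$.

\begin{fact}[{\cite[Theorem 1.2]{AEM}}]\label{one}
Let $H\in\C[z,\e]\setminus\C[z]$ be irreducible and not a multiple of $\Delta$. Then the points $(z,\E(z))$ with $z\in\h_+$ that lie on $\{H=0\}$ are Zariski dense in it.
\end{fact}

The cases $H=Q$ and $H=R$ are not covered by \cite{AEM}, but they are immediate. The solutions are then $(\gamma\tau_0,\Psi(\tau_0,(0,1)\gamma))$ for an elliptic point $\tau_0$, and $\Gamma$ is Zariski dense in $\SL_2$.

\begin{lemma}\label{lattice}
Let $x\in\R$ and $v\in\R^2\setminus\{0\}$. For $T\to\infty$ there are $\gamma_T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with $(c,d)/T\to v$ and $a/c\to x$. Consequently $\gamma_T\tau\to x$ and $T^{-2}\cdot\E(\gamma_T\tau)\to\Psi(\tau,v)$, locally uniformly in $\tau$.
\end{lemma}
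\begin{proof}
Fix $\delta>0$. Composing a suitable element of $\Gamma$ with a long translation, we get $\gamma_0$ with $|c_0/d_0|<\delta$ and with $\gamma_0([0,1])$ within $\delta$ of $x$. Choose coprime integers $(c_1,d_1)=Tv/d_0+o(T)$ with $c_1\ne0$, and complete them to $\gamma_1$ with $a_1/c_1\in[0,1]$. The bottom row of $\gamma_0\gamma_1$ is $Tv+O(\delta T)+o(T)$. Now let $\delta\to0$ slowly.
\end{proof}

Using $-\gamma_T\tau$ we obtain the real leaves with $v\in i\R^2$ in the same way.

\section{Limits}\label{limits}

Let $X$ be a variety of pure dimension. By \emph{coordinates} on $X$ we mean a tuple $\mathbf u=(u_1,\dots,u_N)$ of rational functions defining a generically finite map. For $\omega\in\Z^N$ write $\eps^\omega\mathbf u=(\eps^{\omega_i}u_i)_i$. Let $\ini_\omega X$ be the fibre over $\eps=0$ of the closure of the family $\eps^\omega\mathbf u(X)$. It is empty or of pure dimension $\dim X$, and we call its components the \emph{limits} of $X$ of weight $\omega$. Thus large coordinates need positive weights and small ones negative weights. Giving $\e$ weight $r$ means giving $(P,Q,R)$ weights $(r,2r,3r)$.

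We use three standard properties. The first two concern initial ideals \cite[Chapter 2]{MS}. The third is the extension of a divisorial valuation to a finite field extension.
\begin{enumerate}
\item[(L1)] In fixed coordinates there are only finitely many limits.
\item[(L2)] A limit of weight $\omega'$ of a limit of weight $\omega$ is a limit of weight $N\omega+\omega'$, for all large $N$.
\item[(L3)] Let $u'$ be a further non-zero rational function. After multiplying $\omega$ by a positive integer, each limit is dominated by a limit in the coordinates $(\mathbf u,u')$ on which $u'\neq0$. We call this \emph{lifting}.
\end{enumerate}

In \S\S\ref{limits}--\ref{diag}, $V\subseteq(\C\times\A)^2$ is free, has dimension six, and dominates the $(z_1,z_2)$-plane. We fix a proper closed subset $Y\subset V$, and a point $x\in\R^2$ whose coordinates are algebraically independent over a countable field of definition. The fibres $V_x,Y_x\subseteq\A^2$ have dimension four and at most three. A \emph{general} point of a limit of $V_x$ is one outside a suitable proper closed subset, which always contains the intersections with $\ini_\omega Y_x$ and with the other limits of that weight.

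\begin{lemma}\label{persist}
Let $\mathbf u$ be birational coordinates on $\A^2$ defined over $\Q$, and let $B\subseteq\C^2$ be a ball. For a sequence $\eps\to0$, let $\mathbf z_\eps\colon B\to\h_\pm^2$ be holomorphic maps tending uniformly to $x$. Suppose that $\mathbf u$ is biregular along $\E(\mathbf z_\eps)$, and that $\eps^\omega\mathbf u(\E(\mathbf z_\eps))$ tends uniformly to $\Phi$. If $\Phi$ meets a limit of weight $\omega$ in an isolated point which is general on that limit, then $V\setminus Y$ contains a solution.
\end{lemma}
\begin{proof}
Let $\mathcal V\subseteq\C^9$ be the closure of $\{(\eps,\mathbf z,\eps^\omega\mathbf u(\e)):(\mathbf z,\e)\in V\}$, and define $\mathcal Y$ likewise. By the choice of $x$, their fibres over $(0,x)$ are $\ini_\omega V_x$ and $\ini_\omega Y_x$. The map $(p,\xi)\mapsto p-(0,x,\Phi(\xi))$ from the nine-dimensional space $\mathcal V\times B$ to $\C^9$ has an isolated zero, so it has positive local degree there. The zero therefore survives when $(0,x,\Phi)$ is replaced by $(\eps,\mathbf z_\eps,\eps^\omega\mathbf u(\E(\mathbf z_\eps)))$ for small $\eps$, and it stays outside $\mathcal Y$.
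\end{proof}

\section{Real Leaves and Homogeneous Varieties}\label{real}

Call an irreducible four-dimensional $Z\subseteq\A^2$ \emph{homogeneous} if, for some $r_1,r_2>0$, it is invariant under all $(\rho^{r_1},\rho^{r_2})$. Call it \emph{broad} if both projections to $\A$ have dimension at least two.

For $h\in\GL_2^+(\Q)$, the \emph{diagonal} $D_h$ is the closure of the set of points having lifts with $\tau_2=h\tau_1$ and $w_2=hw_1$. It is a homogeneous variety. Its image in $S\times S$ is finite over both factors, because $\E[h]$ is integral over $\C[\E]$ and conversely.

\begin{lemma}\label{haar}
Let $U\subseteq\A$ be a non-empty Zariski open cone, and let $\mathcal R$ be the union of the leaves with $v\in\R^2$. Let $A\colon U\cap\mathcal R\to[0,\infty)$ be a Borel function, superharmonic along these leaves, with $A(\rho\cdot p)=\rho^kA(p)$ for $\rho>0$. If $k>0$, then $A=0$ almost everywhere. If $k=0$, then $A$ is almost everywhere constant on almost every leaf.
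\end{lemma}
\begin{proof}
A leaf is in $U$ outside a discrete set, across which $A$ extends superharmonically. Parametrise $\mathcal R$ by $p(g,\rho)=\rho\cdot\Psi(gi,(0,1)g^{-1})$, where $g\in\Gamma\backslash\SL_2(\R)$ and $\rho>0$. If $b\in\SL_2(\R)$ is upper triangular and $y=\im(bi)$, then the leaf through $p(g,\rho)$ takes the value $p(gb,\rho/y)$ at $gbi$. Put
\[ M(\rho)=\int\big(1-e^{-A(p(g,\rho))}\big)\,dg. \]
The integrand is superharmonic along leaves, and Haar measure is finite and right invariant. Hence $M(\rho)$ is at least the mean of $M(\rho/y)$ over any hyperbolic circle centred at $i$.

Suppose $k>0$. Then $M$ is non-decreasing and tends to $0$ at $0$. As the radius grows, $y\to0$ in all directions but one. So $M(\rho)\ge M(\infty)$ for all $\rho$, and $M=0$.

Suppose $k=0$. Then the inequality is an equality. By strict concavity of $1-e^{-A}$, for almost every centre $A$ is almost everywhere equal on the circle to its value at the centre.
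\end{proof}

\begin{proposition}\label{realpoints}
Let $Z$ be homogeneous and broad. Suppose that it is not a diagonal and is not contained in $\{\Delta_1\Delta_2=0\}$. Then the isolated points of the intersections of $Z$ with products of two real leaves are Zariski dense in $Z$.
\end{proposition}
\begin{proof}
It is enough to find one such point, on $Z$ or on a birational model of it. Indeed, the local map $(v_1,v_2)$ to $\C^4$ is then finite and open, so its image contains an open set of real pairs. The image of a proper analytic subset meets the real pairs in a null set. We therefore assume that there is no such point.

For real $w$, write $\Pi_\tau(w)=|\im\tau|/|\tau-w|^2$. This is positive and harmonic in $\tau\in\h_\pm$. Recall that a weighted geometric mean of two positive harmonic functions is superharmonic, and is harmonic only if they are proportional.

\smallskip\noindent\emph{Case 1: one projection, say the first, is a surface.} By Fact~\ref{one} this surface contains a general point $\E(\tau_1)$, and the fibre over it contains a point $\E(\tau_2)$. The intersection is isolated because leaves are Zariski dense. This contradicts our assumption.

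In the remaining cases both projections are dominant. Let $C_p$ be the curve in $Z$ over a general $\e_2=p$.

\smallskip\noindent\emph{Case 2: the direction of $\e_1$ is constant on each component of $C_p$.} Then $Z$ is invariant under both scalings. Over a suitable Zariski open cone $U$, the directions of $\e_1$ form a finite unramified cover. Along a leaf $\Psi(\tau_2,v_2)$, each sheet is locally given by holomorphic functions $\tau_1,w_1$ of $\tau_2$.

Suppose that $w_1$ is constant on some sheet. Then $\tau_1$ is not, since $Z$ is broad. The $\tau_i$ and $\E(\tau_i)$ generate a field of transcendence degree at most $2+\dim Z=6$, so Fact~\ref{AS} gives $\tau_2=h\tau_1$. If $w_2\neq hw_1$, then by Mahler's theorem the two directions generate a field of transcendence degree three. This is impossible, as the image of $Z$ in $S\times S$ is a surface. So $w_2=hw_1$ and $Z=D_h$, which we have excluded.

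Thus $w_1$ is never constant. For real $v_2$ it is then never real, since a real value would give an isolated intersection. Put
\[ A(p)=\sum_{\text{sheets}}\int_\R\sqrt{\Pi_{\tau_1}(\xi)\,\Pi_{w_1}(\xi)}\;d\xi . \]
This is independent of the lifts, bounded, continuous, superharmonic along leaves and of degree $0$. By Lemma~\ref{haar} it is constant along some leaf. There, $\Pi_{\tau_1}(\xi)/\Pi_{w_1}(\xi)$ is independent of $\tau_2$ for every $\xi$. As $w_1$ is not constant, the zeros of this rational function of $\xi$ must cancel its poles, so $w_1\in\{\tau_1,\bar\tau_1\}$. Both are impossible.

\smallskip\noindent\emph{Case 3: the direction of $\e_1$ varies on $C_p$.} Replace the $C_p$ by their smooth projective models. Choose $U$ so that these form a smooth family, in which the orders of the zeros and poles used below are constant. Let $L_p\subseteq C_p$ be the preimage of $L$. The local function $w=w_1$ is non-constant on $C_p$, since leaves are Zariski dense. By Fact~\ref{one}, $L_p$ is therefore a non-empty real curve.

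Write $v_1=c\,(1,-w)$. The expressions $c^2\,dw$ and $\Pi_{\tau_1}(w)\,dw$ do not depend on the lift, so $\nu=c^2/\Pi_{\tau_1}(w)$ is a well-defined function on $L_p$. A point of $L_p$ lies on a real leaf exactly when $\nu\in\R^*$. For small $\beta>0$ put
\[ A(p)=\int_{L_p}|\im\nu|^\beta\,\Pi_{\tau_1}(w)\,|dw|=\int_{L_p}|\im c^2|^\beta\,\Pi_{\tau_1}(w)^{1-\beta}\,|dw| . \]

We first check that this converges, even with $|\nu|$ in place of $|\im\nu|$. Away from the points over $\mathfrak c$, the curve $L_p$ has finite length and $c^2$ is meromorphic, so any small $\beta$ will do. Near a point over $\mathfrak c$, let $\zeta$ be a local parameter. Then $q_1$ and $1/(\tau_1-w)$ are units times positive powers of $\zeta$. On $L_p$ we have $\im(\tau_1-w)=\im\tau_1\asymp\log(1/|\zeta|)$. So $L_p$ consists there of finitely many arcs, on each of which $w$ runs monotonically to $\pm\infty$. The integrand is $O(|w|^{C\beta-2}\log|w|)$ for a constant $C$, which is integrable for small $\beta$.

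Next we show that $A$ is superharmonic along $p=\Psi(\tau_2,v_2)$ for $v_2\in\R^2$. Let $\tau_2$ range over a small disc $B$. Cut $L_p$ at finitely many points where $w$ is a local coordinate, separating the critical points of $w$ and the arcs running to $\mathfrak c$. As $\tau_2$ varies, we keep the values of $w$ at the cuts fixed. If $B$ is small, each piece sweeps out a finite branched cover of $B\times I$ under $(\tau_2,w)$, where $I$ is an interval. For the arcs running to $\mathfrak c$, it is a graph over $B\times I$ with $I$ a half-line.

Fix $w\in I$, ignoring the finitely many values for which $c^2$ can be identically $0$ or $\infty$. On the corresponding curves over $B$, the function $\tau_1$ is holomorphic and $c^2$ is meromorphic. If $c^2$ were non-constant on such a curve and took a value in $\R\cup\{\infty\}$, we would get an isolated intersection with real leaves nearby. So $|\im c^2|$ is positive and harmonic, or is zero. The integrand is therefore superharmonic. Summing over the sheets and integrating over $w$ proves the claim.

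Finally, $A$ has degree $\beta r_1/r_2>0$, so $A=0$ almost everywhere by Lemma~\ref{haar}. By continuity, $c^2$ is real on every $L_p$ with $p\in U\cap\mathcal R$. Hence it is constant on each of the curves above. But then the whole argument applies with $|c^2|$ in place of $|\im c^2|$, and the resulting function $A$ is positive. This is a contradiction.
\end{proof}

\section{Solutions near the Cusp}\label{cusp}

Near the cusp the graph degenerates to curves along which only $\eta$ varies. Call weights $(r,-\delta,-s)$ for $(\lambda,\mu,\eta)$ \emph{admissible} if $0<2\delta<\min(r,s)$.

\begin{lemma}\label{cuspleaf}
Fix admissible weights, $x_0,\theta\in\R$ and $\lambda_0,m_0>0$. Let $m=m(\eps)\sim m_0\eps^{-\delta}$ be integers, and put $\tau=m+\xi+\frac{s}{2\pi i}\log\eps$. There are $\gamma_\eps\in\Gamma$ such that, locally uniformly in $\xi\in\C$, we have $\gamma_\eps\tau\to x_0$ and, at $\E(\gamma_\eps\tau)$,
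\[ (\eps^r\lambda,\ \eps^{-\delta}\mu,\ \eps^{-s}\eta)\to(\lambda_0,\ \kappa/m_0,\ e^{2\pi i\xi}),\qquad \kappa/\mu=\tau+\theta+o(1). \]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lattice} with $T=\eps^{\delta-r/2}$ and $v=(\sqrt{\lambda_0}/m_0)(1,\theta)$. Then use \eqref{cuspcoord}, noting that $q\tau^2\to0$.
\end{proof}

\begin{proposition}\label{disc}
Suppose that $V_x$ has a broad limit $Z\subseteq\{\Delta_1=0\}$ in the coordinates $(\e_1,\e_2)$, with positive weights. Then $V\setminus Y$ contains a solution.
\end{proposition}
\begin{proof}
Since $Z$ is broad, it dominates the $(\lambda_1,\mu_1)$-plane. It is thus a hypersurface $G(\lambda_1,\mu_1,\e_2)=0$, where $G$ involves $\e_2$. It lifts to a limit on which $\eta_1$ is non-zero and has negative weight.

Degenerate $Z$ further, giving $\lambda_1$ weight $0$, $\mu_1$ weight $-1$ and $\e_2$ a large weight. The initial form of $G$ then has an irreducible factor $G_1$ that involves $\e_2$. By (L3) and (L2), $V_x$ has a limit $Z_1$ in the coordinates $(\lambda_1,\mu_1,\eta_1,\e_2)$ which is generically finite over $\{G_1=0\}$ and on which $\eta_1\ne0$. The weight of $\e_2$ is positive. The other three weights are admissible once the integer $N$ in (L2) is large.

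Suppose $G_1$ is not a multiple of $\Delta_2$. The pairs $(\lambda_0,\kappa/m_0)$ with $\lambda_0,m_0>0$ are Zariski dense. So, by Fact~\ref{one}, for a suitable pair the map
\[ (\xi,\tau_2)\mapsto(\lambda_0,\ \kappa/m_0,\ e^{2\pi i\xi},\ \E(\tau_2)) \]
meets $Z_1$ in an isolated general point. We conclude by Lemmas~\ref{lattice}, \ref{cuspleaf} and~\ref{persist}.

Otherwise $Z_1$ dominates the space of $(\lambda_1,\mu_1,\lambda_2,\mu_2)$. Lift to $\eta_2$, which gets a negative weight, and degenerate once more with $\mu_2$ of weight $-1$. We obtain a limit which is generically finite over that space, on which $\eta_1\eta_2\ne0$, and whose weights are admissible in both variables. Lemma~\ref{cuspleaf} fixes $(\lambda_1,\mu_1,\lambda_2,\mu_2)$ at any point of a Zariski dense set and lets $(\eta_1,\eta_2)$ range over $(\C^*)^2$. So Lemma~\ref{persist} applies again.
\end{proof}

\begin{proposition}\label{neck}
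Let $\alpha\in\Q_{>0}$, and let $N$ be a positive integer with $N\alpha\in\Z$. Put
\[ \chi=\eta_2^N/\eta_1^{N\alpha},\qquad \sigma=1/\mu_2-\alpha/\mu_1 . \]
Suppose that $V_x$ has a limit in the coordinates $(\lambda_1,\lambda_2,\mu_1,\chi,\eta_1,\sigma)$, of weight $(r_1,r_2,0,0,0,0)$ with $r_i>0$, which is equal to $\{\eta_1=\sigma=0\}$. Then $V\setminus Y$ contains a solution.
\end{proposition}
\begin{proof}
As before, lift to $\eta_1$, $\eta_2$ and (unless it vanishes identically) $\sigma$, and degenerate further with $\mu_1$ of weight $-1$. These three functions keep negative weights. Now reset the weight of $\sigma$ to $0$. We obtain a limit $Z$ in the birational coordinates $(\lambda_1,\mu_1,\eta_1,\lambda_2,\sigma,\eta_2)$, of weight $(r_1',-\delta,-s,r_2',0,-\alpha s)$, where $2\delta<\min(r_1',r_2',s,\alpha s)$. It lies in $\{\sigma=0\}$ and is generically finite over the space of $(\lambda_1,\mu_1,\lambda_2,\chi)$.

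Apply Lemma~\ref{cuspleaf} to both variables, with $m_2=\alpha m_1$, $\theta_1=0$ and $\theta_2=\theta$. The terms in $m_i$ and $\log\eps$ cancel in $\sigma$, so the limiting map is
\[ \Phi(\xi_1,\xi_2)=\big(\lambda_1^0,\ \kappa/m_0,\ e^{2\pi i\xi_1},\ \lambda_2^0,\ (\xi_2-\alpha\xi_1+\theta)/\kappa,\ e^{2\pi i\xi_2}\big). \]
Choose a general point of $Z$ with $\lambda_i>0$, $\kappa/\mu_1>0$ and $|\chi|=1$, and write its coordinates $\eta_i$ as $e^{2\pi i\xi_i}$. Then $\theta=\alpha\xi_1-\xi_2$ is real, so the point lies on one of the maps $\Phi$. Along $\Phi$ the equation $\sigma=0$ determines $\chi$. Hence the intersection is isolated, and Lemma~\ref{persist} applies.
\end{proof}

\section{Diagonals}\label{diag}

\begin{theorem}\label{plane}
Suppose that the components of $V_x$ have both projections to $\A$ of dimension at least two. Then $V\setminus Y$ contains a solution.
\end{theorem}
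\begin{proof}
Consider the limits of $V_x$ in the coordinates $(\e_1,\e_2)$ with positive weights. They are homogeneous and finite in number. If one of them is broad and is not a diagonal, we are done by Proposition~\ref{disc}, or by Proposition~\ref{realpoints} with Lemmas~\ref{lattice} and~\ref{persist}. So assume that every broad limit is a diagonal. We verify the hypothesis of Proposition~\ref{neck}.

\smallskip\noindent\emph{The boundary of $V_x$.} Let $\mathcal H$ be the set of $h$, modulo scalars, for which $D_h$ is a limit. Let $\mathcal D\subseteq S\times S$ be the union of the images of these $D_h$. A limit that is not broad is the product of $\A$ with the closure of one $\C^*$-orbit. By curve selection, there is thus a finite set $B\subseteq S$ with the following property. As $\e_1,\e_2\to\infty$ in $V_x$, the pair of directions accumulates only on
\begin{equation}\label{bdry}
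\mathcal D\cup(B\times S)\cup(S\times B).
\end{equation}

If $(h\tau,hw)=(h'\tau,h'w)$ with $h\ne h'$ in $\mathcal H$, then $\tau$ is fixed by $h^{-1}h'$ and $w=\bar\tau$. So different branches of $\mathcal D$ meet outside $\{\Delta_2=0\}$ in only finitely many points. Let $\Sigma\subseteq S$ be a finite set containing $B$, $\mathfrak c$, the singular points of $S$, $(1:0:0)$, and the second coordinates both of these meeting points and of $\mathcal D\cap(B\times S)$.

Let $F_i,G_i$ be general forms of degree six in $\e_i$. The differentials of such forms span the cotangent space of $\A$ wherever $QR\ne0$. So, by hypothesis, $F_1,G_1,F_2,G_2$ are algebraically independent on $V_x$. Let $k_0$ be a countable field over which all these data are defined, and choose $f_1,g_1,f_2,g_2$ algebraically independent over $k_0$. The curves $K_i=\{g_iF_i=f_iG_i\}\subseteq S$ avoid $\Sigma$. For rational $\eps\to0$ there are points of $V_x$ with $F_i=f_i/\eps$ and $G_i=g_i/\eps$. Their directions lie in $K_1\times K_2$, so \eqref{bdry} shows that $\mathcal D\neq\emptyset$.

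\smallskip\noindent\emph{A curve near $\mathcal D$.} Let $(r_1,r_2)$ be the weight of some diagonal limit. For rational $\eps\to0$, consider the curve in $V_x$ given by
\[ F_1=f_1\eps^{-6r_1},\qquad F_2=f_2\eps^{-6r_2},\qquad G_2=g_2\eps^{-6r_2}. \]
By \eqref{bdry}, its directions lie uniformly close to the disjoint union of $\mathcal D_K=\mathcal D\cap(S\times K_2)$ and $B\times K_2$. The rescaled equations cut the diagonal limit in a curve, so some component $X$ has directions close to $\mathcal D_K$. Being connected, all of $X$ does.

By freeness and the choice of the constants, no modular relation holds on $X$. Also $j_2$ is non-constant on $X$. Otherwise $\e_2$ would be constant, and the direction of $\e_1$ would stay near a finite set. That direction, and then $\e_1$ itself, would be constant too.

Fix a large $M$, and take $\eps$ small in terms of $M$. On the part of $X$ where $|j_2|\le M$, compactness and the choice of $\Sigma$ show that each lift of a point is close to the graph of exactly one $h\in\mathcal H$. Put
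\[ \varphi=\log\frac{|\tau_2-h\tau_1|^2}{\im\tau_2\,\im h\tau_1}. \]
This is independent of the lift, subharmonic and bounded above.

Each component $X'$ of the part where $|j_2|\ge M$ lies near a point of $\mathcal D_K$ with $\eta_1=\eta_2=0$. The branches of $\mathcal D$ at such a point have the form $\tau_2=\alpha\tau_1+\beta$ with $\alpha,\beta\in\Q$. The point determines $\alpha=\mu_1/\mu_2$, because $\mu_2\ne0,\infty$ there. Let $N$ be a common denominator of all $\alpha$ and $\beta$ that occur, and define $\chi$ on $X'$ as in Proposition~\ref{neck}. For $M$ large, $|\chi-1|<1/8$ on $\mathcal D$ near these points. Hence $|\chi-1|<1/4$ on the boundary of $X'$.

Suppose that $|\chi-1|\le1/4$ on every $X'$. Then $\tau_2-\alpha\tau_1$ stays within $1/(4N)$ of a unique $\beta\in\frac1N\Z$. So $\varphi$ extends over $X'$, with $h\tau=\alpha\tau+\beta$. It is now subharmonic and bounded above on a compact Riemann surface minus a finite set, and it tends to $-\infty$ as $j_2\to\infty$. Hence $\varphi\equiv-\infty$. This is a modular relation on $X$, a contradiction.

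\smallskip\noindent\emph{The limit in the cusp.} Thus $\chi$ leaves the disc $|\chi-1|\le1/4$ on some $X'$, while staying inside it on the boundary. It therefore takes all but finitely many values outside that disc. In particular it takes a fixed value $\chi_0$, chosen outside the disc and transcendental over $k_0(f_1,f_2,g_2)$.

Let $\eps\to0$ along a subsequence with $\alpha$ fixed. The directions of the points with $\chi=\chi_0$ converge to a point of $\mathcal D_K$. At this point $\eta_1=\eta_2=0$, since otherwise $|\chi_0-1|\le1/8$. Hence $\sigma\to0$. The limit of $\mu_1$ is transcendental over $k_0$, so $F_1$ does not vanish at the limiting direction. Passing to a further subsequence, we find that $(\eps^{r_1}\lambda_1,\eps^{r_2}\lambda_2,\mu_1,\chi)$ converges.

The four coordinates of the limit determine $f_1,f_2,g_2,\chi_0$, so they are algebraically independent over $k_0$. We have thus found a generic point of a limit as in Proposition~\ref{neck}.
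\end{proof}

\section{Varieties over Curves}\label{curves}

\begin{theorem}\label{overcurve}
Let $V\subseteq(\C\times\A)^2$ be free of dimension six, and suppose that its projection to the $(z_1,z_2)$-plane is a curve. Then its solutions are Zariski dense.
\end{theorem}

Let $Y\subset V$ be a proper closed subset. Near a suitable real interval $I$, the curve has a holomorphic branch $z_2=f(z_1)$ with $f'\ne0$. There are coprime polynomials $F,G$ in $(\e_1,\e_2)$, whose coefficients are algebraic functions of $z=z_1$ holomorphic near $I$, such that the points with $F=0\ne G$ lie in $V\setminus Y$. Here $F$ is non-constant and prime to $\Delta_1\Delta_2$. By symmetry we may assume that it involves $\e_1$. After shrinking $I$, there are two cases.

In the \emph{non-real case}, $f(I)\cap\R=\emptyset$. We then substitute $\E(f(z))$ for $\e_2$, and regard $F,G$ as polynomials in $\e_1$ with holomorphic coefficients. By Mahler's theorem they keep the properties above. In the \emph{real case}, $f$ is real on $I$. Changing the sign of $z_2$ if necessary, we may then assume $f'>0$.

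The ideal $(F,G)$ has height at least two, and hence so does its ideal of top forms. Replacing $G$ by another element of $(F,G)$, we may assume that the top forms $F^*$ and $G^*$ are coprime. We take $x\in I$ such that they remain coprime at $x$, and such that none of the non-zero coefficients used below vanishes at $x$.

\subsection{The top form is not a monomial in $\Delta_1,\Delta_2$}
In the non-real case, Fact~\ref{one} gives a zero of $F^*(x,\E(\tau))$ at which $G^*\ne0$. We conclude by Lemma~\ref{lattice} and Hurwitz's theorem. The real case needs two lemmas.

\begin{lemma}\label{approx}
For all $g_1,g_2\in\SL_2(\R)$ there are real affine maps $b_k(z)=x_k+y_kz$, with $x_k\to x$ and $y_k\to0^+$, and $\gamma_k,\gamma_k'\in\Gamma$, such that $\gamma_kb_k\to g_1$ and $\gamma_k'fb_k\to g_2$ locally uniformly on $\h_+$.
\end{lemma}
\begin{proof}
The pairs with this property form a closed subset $\mathcal L$ of $(\Gamma\backslash\SL_2(\R))^2$. It is invariant under the diagonal action of the connected upper triangular group. That subgroup is epimorphic in $\SL_2(\R)$, so by the theorem of Shah and Weiss \cite{SW}, $\mathcal L$ is invariant under the diagonal $\SL_2(\R)$.

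By freeness, $f\notin\PGL_2(\Q)$. Aslanyan's modular approximation theorem \cite{Asl} then says that for every $h\in\SL_2(\R)$ there are $\zeta_k,\gamma_k'\in\PGL_2(\Z)$ with $\zeta_kz\to x$ and $\gamma_k'f\zeta_k\to h$, locally uniformly on $\h_\pm$. We may take these matrices in $\Gamma$, at the cost of replacing $h$ by $h'(z)=-h(-z)$. Write $\zeta_k=b_ko_k$ with $o_k\in\mathrm{SO}(2)$, and pass to a subsequence with $o_k\to o$. We see that $\mathcal L$ contains $(o^{-1},ho^{-1})$ or $(o^{-1},h'o^{-1})$. By ergodicity, for almost every $h$ both points have dense diagonal orbits.
\end{proof}

\begin{lemma}\label{hecke}
Let $H(\e_1,\e_2)$ be homogeneous, non-constant and prime to $\Delta_1\Delta_2$. Then $H(\E,\E[h])$ has an isolated zero in $\h_+$ for some $h\in\GL_2^+(\Q)$.
\end{lemma}
\begin{proof}
For a prime $p$, let $h$ run over $pz$ and the $(z+b)/p$ with $0\le b<p$. Write $\e+y$ for $(P+y,Q,R)$. There is a homogeneous polynomial $N_p$, of degree $(p+1)\deg H$, with
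\[ N_p(\E+y)=\prod_hH(\E+y,\E[h]+y). \]

Regard $y$ and $p$ as variables. By Mahler's theorem, $(\E+y,(p,p^2,p^3)+y)$ is a generic point of $\A\times\{\Delta=0\}$. So $H$ takes there a non-zero value in $\C[y,p][[q]]$. For large primes $p$, the factor with $h=pz$ therefore has order $O(1)$ in $q$. By symmetry and homogeneity, each other factor has order $O(1/p)$.

The product thus has bounded order, while its degree grows with $p$. For large $p$, it follows that $N_p$ is neither zero nor a constant times a power of $\Delta$. By Fact~\ref{one}, $N_p(\E)$ has an isolated zero.
\end{proof}

Along the sequences of Lemma~\ref{approx}, the rescaled equation converges to
\[ F^*\big(x,\ \E[g_1](z),\ f'(x)^{-1}\cdot\E[g_2](z)\big)=0. \]
By Lemma~\ref{hecke}, applied to a factor, this has a zero for a non-empty open set of pairs $(g_1,g_2)$. For fixed $z$, the map $g\mapsto\E[g](z)$ is a local biholomorphism on $\SL_2(\C)$. So the real pairs for which the left side vanishes identically, or shares a zero with the corresponding expression for $G^*$, form a null set. Hurwitz's theorem finishes this case.

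\subsection{The top form is a monomial}
Now $F^*$ is a multiple of $\Delta_1^n\Delta_2^{n'}$ by a function of $z$, and by symmetry we may take $n\ge1$. We place $z_1$ deep in the cusp while keeping $z_2$ out of it.

\begin{lemma}\label{farey}
Assume the real case, and let $0<\epsilon<1$. For almost every $x\in I$ there are $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, with $c\to\infty$, $a/c\to x$ and $|d|\le c$, and real $m\in[c^\epsilon,2c^\epsilon]$, such that the points $f(\gamma(m+i\log c))$ stay in a compact subset of $\Gamma\backslash\h_+$.
\end{lemma}
\begin{proof}
Take $x$ such that $x$ and $f(x)$ both have irrationality exponent two, and such that $f(x)\ne Mx$ for all $M\in\PGL_2(\Q)$. Let $a/c$ run through the convergents $x_k$ of $x$, so that consecutive denominators differ by factors $c^{o(1)}$.

Suppose the conclusion fails. Then for large $k$ the connected arc formed by the points $z'=f(\gamma(m+i\log c))$ lies in one of the disjoint horoballs $|\ell z'-p|^2<\im z'$, where $p$ and $\ell$ are coprime. On this arc,
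\[ z'-f(x_k)\sim-\frac{f'(x)}{c^2m},\qquad \im z'\asymp\frac{\log c}{c^2m^2}. \]
Comparing the two ends gives $|\ell|\le c^{1+o(1)}$, and then $|\ell f(x_k)-p|\le c^{-1-\epsilon+o(1)}$. The assumption on $f(x)$ now forces $|\ell|=c^{1+o(1)}$. So $y_k=p/\ell$ is within $c^{-2-\epsilon+o(1)}$ of $f(x_k)$.

Four consecutive $x_k$ are at mutual distances $c^{-2+o(1)}$. Their cross-ratio and that of the corresponding $y_k$ are therefore rational numbers of height $c^{o(1)}$ which differ by at most $c^{-\epsilon+o(1)}$. So they are equal. Hence a single $M\in\PGL_2(\Q)$ maps $x_k$ to $y_k$ for all large $k$, and $f(x)=Mx$. This is a contradiction.
\end{proof}

Write $F$ in the coordinates $(\lambda,\mu,\eta)$ of $\e_1$. After clearing a power of $1-1728\eta$, it becomes $\sum_kF_k\eta^k$, with $F_k$ a polynomial in $\lambda,\mu,\e_2$. Here $F_0\ne0$. Let $\lambda$ have degree $1$ and $\mu$ degree $0$. Then $\deg F_k\le\deg F$, with strict inequality for $k<n$ and equality for $k=n$. The top form of $F_n$ does not involve $\mu$. Eliminating $\eta$, we also get a non-zero polynomial $H(\lambda,\mu,\e_2)$ which vanishes where $F=G=0$.

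Take $\epsilon<1/n$ small in terms of the degrees in $\mu$ of all these polynomials. Take $x,\gamma,m$ from Lemma~\ref{farey}. In the non-real case, any $\gamma,m$ of the same shape will do. Substitute $z=\gamma(m+\zeta\log c)$, where $\im\zeta>1/(2\pi n)$. By \eqref{cuspcoord},
\[ \lambda\sim(cm)^2,\qquad \mu\sim\kappa/m,\qquad |\eta|\sim c^{-2\pi\im\zeta}. \]
In the real case, along a subsequence, $((cm)^{-2}\log c)\cdot\E(f(z))$ converges to a multiple of some $\E[g](\zeta)$.

The product of $\lambda^i\mu^l$ with a form of degree $l'$ in $\e_2$ thus has size $(cm)^{2(i+l')}m^{-l}(\log c)^{-l'}$. Exactly one triple $(i,l,l')$ dominates in each non-zero $F_k$, and in $H$. So after normalisation each of these functions converges locally uniformly to a holomorphic function of $\zeta$, which is non-zero by Mahler's theorem. In particular $H$ has boundedly many zeros in any compact set.

It also follows that $\log|F|/\log c$ is locally uniformly bounded above, and converges almost everywhere to
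\[ u(\zeta)=\max_k(\omega_k-2\pi k\im\zeta), \]
where $\omega_k$ is the limit of $\log|F_k|/\log c$. We have $\omega_k\le\omega_n$ for all $k$, and $\omega_k\le\omega_n-2$ for $k<n$. Hence the term $k=n$ dominates for $\im\zeta<1/(\pi n)$, while the term $k=0$ dominates for large $\im\zeta$. So the Laplacian of $u$ has mass along a horizontal line.

The subharmonic functions $\log|F|/\log c$ converge in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Hor}, so their Laplacians converge as measures. The number of distinct zeros of $F$ in a fixed compact set therefore tends to infinity. At one of them $H\ne0$, and so $G\ne0$. This proves Theorem~\ref{overcurve}.\qed

\section{Cylinders}\label{cyl}

\begin{theorem}\label{cylinder}
Let $V=V_1\times\A$ be broad and free of dimension six, where $V_1$ lies in the space of $(z_1,\e_1,z_2)$ and dominates the $(z_1,z_2)$-plane. Then the solutions of $V$ are Zariski dense.
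\end{theorem}
\begin{proof}
By broadness, $V_1$ is generically finite over an irreducible hypersurface $F(z_1,\e_1)=0$. So $z_2$ is an algebraic function $f$ on this hypersurface, and it is not algebraic over $\C(z_1)$. The difficulty is to make $f$ non-real.

The group $\PGL_2(\C)$ acts birationally on $\C\times\A$. Namely, $g$ sends the $2$-jet of a function $\phi$ at $z$ to that of $\phi\circ g^{-1}$ at $gz$. The action of $\Gamma$ preserves the graph of $\E$. The only invariant hypersurfaces are level sets of $j$.

\smallskip\noindent\emph{A family of solutions.} Following \cite{AEM}, transform the equation by a Zariski general $\gamma\in\Gamma$, so that $z_1=\gamma Z$. We get an irreducible hypersurface $\mathcal S$ with equation $\sum_{k\le n}h_k(\e)Z^k=0$. Here $n\ge1$, because $F=0$ is not invariant under $\PGL_2(\C)$. The coefficient $h_n$ is a constant times the top form of $F(\gamma\infty,\cdot)$, so it is non-constant. Since $F$ is prime to $\Delta$, some $h_k(1,1,1)$ is non-zero.

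Consider the equation $\sum_kh_k(\E(\tau))Z^{k-n}=0$ near $Z=\infty$. If $h_n$ has an irreducible factor other than $\Delta$, then Fact~\ref{one} gives a zero $\tau_0$ of $h_n(\E)$ which is not a zero of every $h_k(\E)$. We then get a non-constant Puiseux solution $\tau(Z)\to\tau_0$. Otherwise we get a non-zero Puiseux solution $q(Z)\to0$, and we put $\tau=\log q/2\pi i$.

In both cases, solve $Z=\tau(Z)+m$ for large real $m$. Then $p(m)=(Z,\E(\tau))$ lies on $\mathcal S$, and it gives a solution of $F=0$ whenever $m\in\Z$. By Mahler's theorem, $\C(m,p)$ has transcendence degree four. So $p$ is a generic point of $\mathcal S$ over $\C(m)$. A branch $f(m)$ of $f$ along $p$ is a power of $m$ times a convergent series in a root of $1/m$ and in $m^{-1}\log m$. Hence either $f(m)$ is real for all large real $m$, or $|\im f(m)|\ge m^{-C}$ for all large $m$.

\smallskip\noindent\emph{The function $f(m)$ is not real.} Suppose it is. Write $\tau^*(m)=\overline{\tau(\bar m)}$ and $p^*=(\tau^*+m,\E(\tau^*))$. Then $p^*$ is a generic point of the conjugate hypersurface $\mathcal S^*$, conjugation being taken in the coordinates $(z,y,y',y'')$. The non-constant function $f$ is algebraic over both $\C(p)$ and $\C(p^*)$. So $\C(m,p,p^*)$ has transcendence degree at most six. By Fact~\ref{AS}, $\tau^*=h\tau$ for some $h\in\GL_2(\Q)$, and $\det h<0$.

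Let $u_m$ be translation by $m$. Let $\mathcal T$ be the prolongation to $2$-jets of the modular correspondence attached to $h$. It commutes with $\PGL_2(\C)$, so $p^*\in\mathcal T(u_mhu_{-m}\,p)$. As $p$ is generic over $\C(m)$, the hypersurface $u_mhu_{-m}\mathcal S$ is a component of $\mathcal T^{-1}\mathcal S^*$. It is therefore independent of $m$, and $h^{-1}u_mhu_{-m}$ stabilises $\mathcal S$ for all $m$.

Let $X$ be the infinitesimal generator of the translations. Differentiating, we see that the Lie algebra of the stabiliser contains every $\Ad(u_m)(\Ad(h^{-1})X-X)$. These vectors are non-zero because $\det h<0$. Their span is invariant under $\Ad(u_m)$, so it contains $X$. Thus $\mathcal S$ is translation invariant, contradicting $n\ge1$.

\smallskip\noindent\emph{Density.} Every large integer $m$ now gives a solution of $V$, with $z_2=f(m)$. Suppose that a polynomial $G$, not identically zero on $V$, vanishes at all of them. Write $f(m)=g\tau_2$, with $g\in\GL_2(\Z)$ and $\tau_2$ in the standard fundamental domain $\mathbb F$. The entries of $g$ are bounded by a power of $m$.

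Consider the set of real pairs $(m,g)$ with $\det g=\pm1$, $\tau_2=g^{-1}f(m)\in\mathbb F$ and
\[ G\big(p(m),\ f(m),\ \det g\cdot\Psi(\tau_2,(0,1)g)\big)=0. \]
It is definable in $\R_{\mathrm{an},\exp}$. For some $\delta>0$ it has $\gg T^\delta$ integer points of height at most $T$ with distinct values of $m$. By the block form of the Pila--Wilkie theorem \cite[Theorem 3.6]{Pil}, it contains a semialgebraic arc on which $m$ is non-constant.

On a subarc, $g$ is an algebraic function of $m$. So $\tau_2$ is algebraic over $\C(m,p)$, and $\E(\tau_2)$ satisfies a non-trivial relation over the algebraic closure of this field. The total transcendence degree is at most six. By Fact~\ref{AS}, $\tau_2$ is constant or lies in $\GL_2(\Q)\tau$. Either way $f$ is algebraic over $\C(m,Z)$. It is also algebraic over $\C(p)$, and $m$ is independent of $p$. Hence $f$ is algebraic over $\C(Z)$, a contradiction.
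\end{proof}

\section{The Main Result}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n=1$ this is Fact~\ref{one}, together with Mahler's theorem. Let $n\ge2$, and let $Y\subset V$ be a proper closed subset. In codimension at most two, broadness says only that the projection to each single block has dimension at least three. If $V$ has codimension less than two, then a very general hyperplane section is irreducible and free, is not contained in $Y$, and has the same projections to single blocks. So we may assume that $V$ has codimension two.

\smallskip\noindent\textbf{Suppose that $n=2$.} If $V$ projects to a curve in the $(z_1,z_2)$-plane, apply Theorem~\ref{overcurve}. Otherwise $V$ dominates that plane, and its general fibre has dimension four. If both projections of the fibre to $\A$ have dimension at least two, apply Theorem~\ref{plane}. If not, the fibre is the product of a curve with $\A$, and Theorem~\ref{cylinder} applies.

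\smallskip\noindent\textbf{Suppose that $n\ge3$.} At a general point of $V$, let $N_i$ be the image of the tangent space of the $i$th block in the two-dimensional normal space. The $N_i$ span this space, and by broadness at least two of them are non-zero. So, after renumbering, $N_1$ and $N_2$ are non-zero and span it. Then $V$ dominates the last $n-2$ blocks, and the components of its general fibre are broad of codimension two.

Put $\mathbf z'=(z_3,\dots,z_n)$. By Fact~\ref{AS}, the point $(\mathbf z',\E(\mathbf z'))$ is very general for very general $\mathbf z'$. If the components of the fibre over it are free, we are done by the case $n=2$.

Otherwise we may assume that $z_1$ or $j_1$ is an algebraic function of the last $n-2$ blocks. This defines a hypersurface $\mathcal S$ in the blocks other than the second, which $V$ dominates. It also makes $z_1$ a non-constant holomorphic function of $\mathbf z'$, with values in $\h_\pm$ on a suitable ball. By freeness, $z_1$ is not related by $\GL_2(\Q)$ to any coordinate of $\mathbf z'$. So Fact~\ref{AS} shows that the resulting family of solutions is Zariski dense in $\mathcal S$.

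The fibre of $V$ over a general member of this family is a hypersurface in the second block, not contained in $\{\Delta_2=0\}$. Unless $z_2$ is constant on its components, Fact~\ref{one} gives a solution outside $Y$. In the remaining case, $z_2$ is a non-constant holomorphic function of $\mathbf z'$, which we may take to be non-real on a smaller ball. By freeness, Fact~\ref{AS} applies to $z_1,\dots,z_n$. It gives transcendence degree at least $3n+(n-2)=\dim V$, so these solutions are Zariski dense in $V$.
\end{proof}

\end{document}
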